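# Slowly decaying approximation numbers on the Dirichlet space: a proof by roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Queffélec and Rodríguez-Piazza proved that the approximation numbers of a compact composition operator on the Dirichlet space can tend to zero arbitrarily slowly. We give a one-page proof. The symbol maps the disk onto a union of rotationally symmetric fans, on each of which the low-degree monomials are exactly orthogonal. This orthogonality gives both the lower bound and compactness. We also give a short direct proof of the same authors' companion theorem on powers of the symbol.

## 1. Introduction

Let $\mathbb D$ be the unit disk and $dA=dx\,dy/\pi$. The Dirichlet space $\mathcal D$ consists of the analytic functions on $\mathbb D$ with
$$\|f\|^2=|f(0)|^2+\int_{\mathbb D}|f'|^2\,dA<\infty .$$
It has the orthonormal basis $e_0=1$, $e_m=z^m/\sqrt m$ for $m\ge1$. For an analytic map $\varphi:\mathbb D\to\mathbb D$, put $C_\varphi f=f\circ\varphi$. The approximation numbers of a bounded operator $T$ are
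$$a_n(T)=\inf\{\|T-R\|:\operatorname{rank}R<n\}.$$

**Theorem 1.** *Let $(\varepsilon_n)_{n\ge1}$ be positive numbers tending to $0$, scaled so that $\max_n\varepsilon_n=1$. There is a univalent map $\varphi:\mathbb D\to\mathbb D$ such that $C_\varphi$ is compact on $\mathcal D$ and*
$$a_n(C_\varphi)\ge \varepsilon_n/\sqrt2\qquad\text{for every }n\ge1 .$$

In particular, for every positive sequence $\varepsilon_n\to0$, some compact $C_\varphi$ on $\mathcal D$ satisfies $\liminf a_n(C_\varphi)/\varepsilon_n>0$. This is the main theorem of Li, Queffélec and Rodríguez-Piazza [7, Theorem 1.2].

### Previous work

Carroll and Cowen [1] constructed compact composition operators on the Hardy space that lie in no Schatten class. Arbitrarily slow decay on the Hardy and Bergman spaces was proved in [6]. Queffélec and Seip [8] obtained prescribed slow rates, with two-sided estimates, on the Hardy space.

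On $\mathcal D$, Lefèvre, Li, Queffélec and Rodríguez-Piazza showed that composition operators separate the Schatten classes [4], and they raised the question of arbitrarily slow decay [5]. The solution in [7] is the simplest earlier proof I know. It regularizes $(\varepsilon_n)$ and maps $\mathbb D$ onto a cusp. Compactness comes from Zorboska's criterion, which rests on the Carleson embedding theorem for the Bergman space. For the lower bound, the authors pass to an integral operator with the Bergman kernel and test it on a chain of small disks. They estimate the entries of the resulting Gram matrix and invert it using the Schur test and a Neumann series.

A later route is provided by El-Fallah and El Ibbaoui [2, Theorem A]. Using trace inequalities, they determine the order of the eigenvalues of a positive Bergman–Toeplitz operator from local averages of its measure, for regular rates of at most polynomial decay. They apply this to composition operators, including those on $\mathcal D$. That theory is much more general, and its proofs are longer.

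### What is new

The contribution is the construction and proof in Section 2. We choose the domain so that the Gram matrices needed for the lower bound are diagonal. The same symmetry reduces compactness to the Cauchy–Schwarz inequality. No Carleson measures, reproducing kernels, Toeplitz operators, matrix inversion or regularization of $(\varepsilon_n)$ are needed. The only substantial theorem used is the Riemann mapping theorem.

The starting point, that for univalent $\varphi$ everything is governed by area integrals over $\varphi(\mathbb D)$, is standard and is also used in [4, 5, 7]. Orthogonality by roots of unity is classical.

Sections 3 and 4 are supplements and are not used for Theorem 1. Section 3 shows that the same symbol has $a_n(C_\varphi)\asymp\varepsilon_n$ for doubling sequences. Section 4 reproves the second theorem of [7].

## 2. Proof of Theorem 1

For an integer $N\ge1$ and $0<\delta\le1$, define the *fan*
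$$S(N,\delta)=\{z\ne0:\ |z|^{2N}<\tfrac12,\ \ |\operatorname{Arg}(z^N)|<\pi\delta\}\subset\mathbb D .$$
It consists of $N$ equally spaced open sectors with vertex $0$, radius $2^{-1/(2N)}$ and total angle $2\pi\delta$.

**Lemma.** *Let $S=S(N,\delta)$ and $f\in\mathcal D$.*

(i) *If $f\in\operatorname{span}(e_1,\dots,e_N)$, then $\displaystyle\int_S|f'|^2\,dA\ge\frac\delta2\,\|f\|^2$.*

(ii) *If $n\ge1$ and $f\perp e_0,\dots,e_{n-1}$, then $\displaystyle\int_S|f'|^2\,dA\le 2\delta\,2^{-n/N}\|f\|^2$.*

*Proof.* In polar coordinates, for $m\ge1$,
$$\int_S|e_m'|^2\,dA=2\delta\int_0^{2^{-1/(2N)}}m\,r^{2m-1}\,dr=\delta\,2^{-m/N}.\tag{1}$$
Rotation by $\omega=e^{2\pi i/N}$ preserves $S$ and multiplies $e_m'\overline{e_l'}$ by $\omega^{m-l}$. Hence
$$\int_S e_m'\,\overline{e_l'}\,dA=0\qquad\text{unless } m\equiv l \pmod N.\tag{2}$$
So $e_1',\dots,e_N'$ are orthogonal in $L^2(S)$, with squared norms at least $\delta/2$. This proves (i).

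For (ii), write $f=\sum_{m\ge n}c_me_m$. The differentiated series converges absolutely and uniformly on $S$. Group its terms by residue class modulo $N$. By (2), then Cauchy–Schwarz in each class, then (1),
$$
\begin{aligned}
\int_S|f'|^2\,dA
&=\sum_{j=n}^{n+N-1}\int_S\Big|\sum_{l\ge0}c_{j+lN}\,e'_{j+lN}\Big|^2dA\\
&\le\sum_{j=n}^{n+N-1}\Big(\sum_{l\ge0}|c_{j+lN}|^2\Big)\Big(\sum_{l\ge0}\delta\,2^{-j/N-l}\Big)
\le2\delta\,2^{-n/N}\|f\|^2.\qquad\square
\end{aligned}
$$

**The symbol.** For $k\ge0$ put
$$N_k=\max\{n:\varepsilon_n^2>2^{-k-1}\},\qquad S_k=S(N_k,2^{-k}).$$
The maximum exists because $\max_n\varepsilon_n=1$ and $\varepsilon_n\to0$. Let
$$\Omega=\{|z|<\tfrac12\}\cup\bigcup_{k\ge0}S_k .$$
The fan $S_0$ is a disk of radius greater than $1/2$ with finitely many radii removed. So the fans alone cover $\Omega$ up to a set of area zero.

The set $\Omega\subset\mathbb D$ is open and star-shaped about $0$, hence simply connected. Let $\varphi:\mathbb D\to\Omega$ be a Riemann map with $\varphi(0)=0$. A change of variables gives
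$$\|C_\varphi f\|^2=|f(0)|^2+\int_\Omega|f'|^2\,dA\le\|f\|^2.\tag{3}$$

**Compactness.** Let $P_n$ be the orthogonal projection onto $\operatorname{span}(e_0,\dots,e_{n-1})$. By (3) and part (ii) of the Lemma, summed over the fans,
$$\|C_\varphi-C_\varphi P_n\|^2\le2\sum_{k\ge0}2^{-k}\,2^{-n/N_k}.\tag{4}$$
The right side tends to $0$ as $n\to\infty$, by dominated convergence. Thus $C_\varphi$ is a norm limit of finite-rank operators, and is compact.

**Lower bound.** Given $n\ge1$, choose $k\ge0$ with
$$2^{-k-1}<\varepsilon_n^2\le2^{-k}.\tag{5}$$
Then $n\le N_k$. Any operator $R$ of rank less than $n$ annihilates some unit vector $f\in\operatorname{span}(e_1,\dots,e_n)$. By (3) and part (i) of the Lemma,
$$\|C_\varphi-R\|^2\ge\|C_\varphi f\|^2\ge\int_{S_k}|f'|^2\,dA\ge2^{-k-1}\ge\frac{\varepsilon_n^2}{2}.$$
Taking the infimum over $R$ proves Theorem 1. $\blacksquare$

## 3. The exact order of decay

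Estimate (4) also gives a matching upper bound for rates such as $n^{-\alpha}$ and $(\log(en))^{-\alpha}$, for any $\alpha>0$. Two-sided estimates in this range are also accessible through [2]; here they take a few lines.

**Corollary.** *In Theorem 1, suppose also that $(\varepsilon_n)$ is non-increasing and that $\varepsilon_n\le K\varepsilon_{2n}$ for all $n$. Then the symbol constructed above satisfies*
$$\varepsilon_n/\sqrt2\le a_n(C_\varphi)\le C\varepsilon_n\qquad(n\ge1),$$
*where $C$ depends only on $K$.*

*Proof.* Choose an integer $q\ge1$ with $K^2\le2^q$. The sequence $(N_j)$ is non-decreasing. Moreover $N_{j+q}\ge2N_j$, because
$$\varepsilon_{2N_j}^2\ge2^{-q}\varepsilon_{N_j}^2>2^{-j-q-1}.$$
Let $n$ and $k$ satisfy (5). If $k\ge1$, the monotonicity of $(\varepsilon_n)$ gives $N_{k-1}<n$. Hence $n/N_{k-i}\ge2^{\lfloor(i-1)/q\rfloor}$ for $1\le i\le k$. Splitting the sum in (4) at the index $k$, we get
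$$a_{n+1}(C_\varphi)^2\le2^{1-k}\Big(2+\sum_{i\ge1}2^{\,i-2^{\lfloor(i-1)/q\rfloor}}\Big).$$
The series converges, and its sum depends only on $q$. Also $2^{1-k}<4\varepsilon_n^2\le4K^2\varepsilon_{n+1}^2$. Finally, $a_1(C_\varphi)\le1=\varepsilon_1$ by (3). $\square$

## 4. Powers of the symbol

El-Fallah, Kellay, Shabankhah and Youssfi [3] proved that $C_\varphi$ is bounded on $\mathcal D$ whenever $\sup_p\|\varphi^p\|<\infty$. The second theorem of [7] says that no unbounded growth rate can be allowed in this condition.

**Theorem 2** ([7, Theorem 1.3]). *Let $(M_p)_{p\ge1}$ be positive numbers tending to $\infty$. There is an analytic self-map $\varphi$ of $\mathbb D$ such that $\varphi\in\mathcal D$ and $\|\varphi^p\|=O(M_p)$, but $C_\varphi$ is not bounded on $\mathcal D$.*

As in [7], we compose an explicit function with a Riemann map. The domain of boxes, towers and pipes used there is replaced by the region under a graph, and the Carleson criterion is replaced by explicit test functions.

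*Proof.* For $x>0$ put
$$m(x)=\min_{n\ge1}\,(M_n^2+x/n).$$
This function is positive, non-decreasing and concave, hence continuous. It tends to $\infty$, because for each $L$ only finitely many $n$ have $M_n^2<L$. The quotient $m(x)/x=\min_n(M_n^2/x+1/n)$ decreases to $0$. The definition and the two monotonicity properties give
$$m(p)\le M_p^2+1,\qquad m(x)\le m(p)\,(1+x/p)\qquad(x>0,\ p=1,2,\dots).\tag{6}$$

**The symbol.** Fix $x_0\ge20$ with $m(x_0)\le x_0$, and set
$$G=\{s=x+iy:\ x>x_0,\ 0<y<m(x)/x\},\qquad \Psi(s)=1-\frac{3+e^{is}}{s}.$$
On $G$ we have $0<y<1$, so $1/e<|e^{is}|<1$ and $x\le|s|\le2x$. It follows that
$$|\Psi(s)|\le1-\frac1x,\qquad|1-\Psi(s)|\le\frac4x,\qquad\frac1{12x}\le|\Psi'(s)|\le\frac2x.\tag{7}$$
Indeed, the first bound follows from $|s-3-e^{is}|\le(x-3)+y+1\le x-1$, and the second is immediate. For the third, $s\Psi'(s)=-ie^{is}+(1-\Psi(s))$ has modulus between $1/e-1/5>1/6$ and $6/5$.

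The domain $G$ is homeomorphic to a half-strip, so there is a Riemann map $h:\mathbb D\to G$. By (7), $\varphi=\Psi\circ h$ maps $\mathbb D$ into itself. For every $f$ analytic on $\mathbb D$,
$$\|f\circ\varphi\|^2=|f(\varphi(0))|^2+\int_G|f'(\Psi(s))|^2\,|\Psi'(s)|^2\,dA(s).\tag{8}$$

**The powers.** By (7), $|\Psi|^{2p-2}\le e^{-2(p-1)/x}\le2e^{-p/x}$ on $G$. Apply (8) to $f(w)=w^p$ and integrate first in $y$. Then (6) and the substitution $t=p/x$ give
$$
\begin{aligned}
\|\varphi^p\|^2
&\le1+\frac8\pi\int_{x_0}^\infty\frac{p^2}{x^3}\,e^{-p/x}\,m(x)\,dx\\
&\le1+\frac8\pi\,m(p)\int_0^\infty(t+1)e^{-t}\,dt
\ \le\ 7+6M_p^2 .
\end{aligned}
$$
Thus $\varphi\in\mathcal D$ and $\|\varphi^p\|=O(M_p)$.

**Unboundedness.** The function $g_p(w)=1/(1+p(1-w))$ maps $\mathbb D$ injectively into $\mathbb D$, so $\|g_p\|^2\le2$. Let $p\ge x_0$. For $s\in G$ with $x\ge p$, (7) gives
$$|g_p'(\Psi(s))|=\frac{p}{|1+p(1-\Psi(s))|^2}\ge\frac p{25}.$$
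By (7) and (8),
$$\|g_p\circ\varphi\|^2\ge\frac1{300^2\pi}\int_p^\infty\frac{p^2}{x^3}\,m(x)\,dx\ge\frac{m(p)}{2\cdot300^2\pi}\longrightarrow\infty .$$
Hence $C_\varphi$ is not bounded on $\mathcal D$. $\blacksquare$
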